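\documentclass{amsart}
\usepackage{amssymb, amsmath}

\def\id{\operatorname{Id}}
\def\Span{\operatorname{Span}}
\def\J{\mathcal{J}}
\def\JD{{}^{D}\!\mathcal{J}}
\def\JR{{}^{D}\!\tilde{\mathcal{J}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[The Osserman property of modified Riemannian extensions]
{A short proof of the Osserman property of modified Riemannian extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calvi\~no-Louzao, Garc\'{\i}a-R\'{\i}o, Gilkey, and V\'azquez-Lorenzo proved
that the modified Riemannian extension of an affine Osserman manifold is
Osserman with eigenvalues $\pm(0,1,\frac14)$. We give a short proof from the
Koszul formula and the self-adjointness of the Jacobi operator. It determines
the characteristic polynomial over an arbitrary affine manifold, and so yields
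the converse as well. We also recover their results on the para-complex Jacobi
spectrum and on prescribed Jordan normal forms.
\end{abstract}
\maketitle

\section{Introduction}

Let $R(X,Y):=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ be the curvature of a
pseudo-Riemannian manifold and let $\J(X)Y:=R(Y,X)X$ be the Jacobi operator.
The manifold is \emph{Osserman} when the eigenvalues of $\J(X)$, counted with
multiplicity, are the same for all unit spacelike $X$ and the same for all unit
timelike $X$. It is \emph{Osserman at a point} when this holds for the vectors
tangent at that point. Riemannian Osserman manifolds of dimension other than
$16$ are flat or locally rank one symmetric \cite{Chi,Ni1,Ni2}, and Lorentzian
ones have constant curvature \cite{BBG,GKVa}. Neutral signature is far less
rigid. Osserman metrics whose Jacobi operators fail to be either nilpotent or
diagonalizable were found in signature $(2,2)$ in \cite{DGV} and in signature
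$(3,3)$ in \cite{CGGV09}. Calvi\~no-Louzao, Garc\'{\i}a-R\'{\i}o, Gilkey, and
V\'azquez-Lorenzo \cite{CGGV12} then obtained such metrics in every signature
$(n,n)$ with $n\ge3$ from a general theorem about cotangent bundles.

This note gives a simpler proof of that theorem. The idea is that \emph{only
the projection of the Jacobi operator to the base needs to be computed, since
self-adjointness determines the rest of the spectrum}.

\subsection{Affine Jacobi operators}
An \emph{affine manifold} $(M,D)$ is a manifold with a torsion-free connection.
We write $n$ for its dimension and $\JD$ for its Jacobi operator. Following
\cite{GKVV}, $(M,D)$ is \emph{affine Osserman at $P$} if $\JD(a)$ is nilpotent
for each $a\in T_PM$, and is \emph{affine Osserman} if this holds for all $P$.
For $a\ne0$, the relation $\JD(a)a=0$ shows that $\JD(a)$ induces an
endomorphism $\JR(a)$ of $T_PM/\mathbb{R}a$. This is the \emph{reduced Jacobi
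operator} of \cite{GL}. It is nilpotent exactly when $\JD(a)$ is.

\subsection{Modified Riemannian extensions}
Let $\sigma:N:=T^*M\rightarrow M$ be the projection. A chart on $M$ represents
points of $N$ by pairs $(x,p)$ with $x\in\mathbb{R}^n$ and
$p\in(\mathbb{R}^n)^*$. It represents tangent vectors to $N$ by pairs
$$
\xi=(a,\alpha),\qquad\eta=(b,\beta),
$$
where $a=\sigma_*\xi$ and $b=\sigma_*\eta$ are vectors and $\alpha,\beta$ are
covectors. We keep this notation throughout. Collect the Christoffel symbols of
$D$ into the symmetric bilinear map
$\Gamma(a,b):=\sum a^ib^j\Gamma_{ij}{}^k(x)\partial_{x_k}$. The \emph{modified
Riemannian extension} \cite{CGGV09,CGGV12} is the metric of signature $(n,n)$
on $N$ given by
\begin{equation}\label{eqn-1}
g(\xi,\eta)=\alpha(b)+\beta(a)-2p(\Gamma(a,b))+p(a)p(b)\,.
\end{equation}
The first three terms form the Riemannian extension of Patterson and Walker
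\cite{PW}. The metric does not depend on the chart, because
$\alpha-p(\Gamma(a,\cdot))$ is the covariant derivative of $p$ along a curve in
$N$ with velocity $\xi$. We shall also use the canonical symplectic form and the
vertical distribution:
$$
\Omega(\xi,\eta):=\beta(a)-\alpha(b),\qquad\mathcal{Y}:=\ker\sigma_*\,.
$$
Equation (\ref{eqn-1}) shows that $\mathcal{Y}^\perp=\mathcal{Y}$. The result to
be proved is \cite[Theorem 1.2]{CGGV12}:

\begin{theorem}\label{thm-1.1}
Let $(N,g)$ be the modified Riemannian extension of $(M,D)$.
\begin{enumerate}
\item Suppose that $(M,D)$ is affine Osserman at $P$ and that $\sigma(Q)=P$. If
$\xi\in T_QN$ and $g(\xi,\xi)=\pm1$, then $\J(\xi)$ has eigenvalues
$\pm(0,1,\frac14)$ with multiplicities $(1,1,2n-2)$. In particular, $(N,g)$ is
Osserman at $Q$.
\item $(N,g)$ is Osserman whenever $(M,D)$ is affine Osserman.
\end{enumerate}
\end{theorem}

We derive it from an identity which requires no hypothesis on the curvature
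of $D$:

\begin{theorem}\label{thm-1.2}
Let $(M,D)$ be any affine manifold. Let $\xi\in TN$ satisfy
$\varepsilon:=g(\xi,\xi)\ne0$. Then $a=\sigma_*\xi$ is non-zero and
$$
\det\{t\id-\J(\xi)\}
=t\,(t-\varepsilon)\,
\bigl(\det\{(t-\tfrac\varepsilon4)\id-\JR(a)\}\bigr)^2\,.
$$
\end{theorem}

The proof in \cite{CGGV12} splits the curvature of $g$ into that of
para-complex projective space, that of the Patterson--Walker metric, and a
remainder. It relies on earlier computations for the first two parts and on a
count of degrees for the third. After locating the eigenvalues, it finds their
multiplicities by deforming $D$ to a flat connection. The later papers
\cite{GN,GL} quote the theorem, and we know of no essentially different proof.
The argument below needs no comparison metric, degree count, or deformation,
and it quotes no curvature computation. It treats spacelike and timelike
vectors together.

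Several ingredients come from earlier work. The two invariant subspaces of
Lemma \ref{lem-2.2}, and the idea of examining the three associated
subquotients, are taken from \cite[Lemmas 2.3 and 2.4]{CGGV12}, where they arise
from the eigenspaces of the model space. A block triangular form with mutually
transposed diagonal blocks was used for the Patterson--Walker metric in
\cite{GKVV}; see also \cite[Section 4]{GN}. Equation (\ref{eqn-3}) is a case of
the standard formula for the Christoffel symbols of a Walker metric, which is
listed with the general curvature components in \cite{CGGV09}. Its right side
has the shape of a projective change of $D$; for the relation between metrics
of this kind and projective geometry, see \cite{DM,CM}.

The same calculation applies to the almost para-Hermitian structure
$\mathfrak{J}$ of \cite{CGGV12}. This is given by
$\mathfrak{J}(a,\alpha):=(a,\,-\alpha+2p(\Gamma(a,\cdot))-p(a)p)$, so that
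\begin{equation}\label{eqn-2}
\mathfrak{J}^2=\id,\qquad\sigma_*\mathfrak{J}=\sigma_*,\qquad
g(\mathfrak{J}\xi,\eta)=\Omega(\xi,\eta),\qquad\mathfrak{J}^*g=-g\,.
\end{equation}
The \emph{para-complex Jacobi operator} of a non-degenerate
$\mathfrak{J}$-invariant $2$-plane $\pi$ is
$\J(\pi):=\J(\xi)-\J(\mathfrak{J}\xi)$, where $\xi\in\pi$ and $g(\xi,\xi)=1$. We
recover \cite[Theorem 1.3]{CGGV12}:

\begin{theorem}\label{thm-1.3}
For any affine manifold and any such plane $\pi$, the operator $\J(\pi)$ has
characteristic polynomial $(t-1)^2(t-\frac12)^{2n-2}$ and has no Jordan block of
size greater than $2$.
\end{theorem}

Finally, we recover \cite[Theorem 1.4]{CGGV12}. Taking $K\ne0$ below shows
that Theorem \ref{thm-1.1} produces non-diagonalizable Jacobi operators for
every $n\ge3$.

\begin{theorem}\label{thm-1.4}
Let $K$ be a nilpotent real $r\times r$ matrix, where $r\ge2$. There are an
affine Osserman connection on $M=\mathbb{R}^{r+1}$, a point $Q$ of the zero
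section of $N$, and unit spacelike vectors $\xi_1,\xi_2\in T_QN$ such that:
\begin{enumerate}
\item $\J(\xi_1)$ has a basis of eigenvectors.
\item $\J(\xi_2)$ is conjugate to
$(0)\oplus(1)\oplus(\frac14\id+K)\oplus(\frac14\id+K^t)$.
\end{enumerate}
\end{theorem}

Section \ref{sect-2} contains the proofs of Theorems \ref{thm-1.1},
\ref{thm-1.2}, and \ref{thm-1.3}. Section \ref{sect-3} contains the examples for
Theorem \ref{thm-1.4}. We do not revisit the further results on $\mathfrak{J}$
in \cite[Theorems 1.5 and 1.6]{CGGV12}.

\section{The characteristic polynomial}\label{sect-2}

Fix an affine manifold $(M,D)$, a point $Q\in N$, and $P:=\sigma(Q)$. The first
lemma is the only computation of the curvature of $g$ in this paper.

\begin{lemma}\label{lem-2.1}
If $\xi,\eta\in T_QN$ project to $a,b\in T_PM$, then
$$
\sigma_*\J(\xi)\eta=\JD(a)b+\tfrac14g(\xi,\xi)\,b
-\tfrac14\{g(\xi,\eta)+3\Omega(\xi,\eta)\}\,a\,.
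$$
\end{lemma}

\begin{proof}
Use normal coordinates for $D$ at $P$, so that $\Gamma$ vanishes at $P$. Extend
$\xi$ and $\eta$ to vector fields with constant coefficients, and let
$\zeta=(0,\gamma)$ be a vertical field with constant coefficients. These fields
commute. By Equation (\ref{eqn-1}), $g(Z,\zeta)=\gamma(\sigma_*Z)$ for every
$Z$. Thus $g(\xi,\zeta)$ and $g(\eta,\zeta)$ are constant, and just one term of
the Koszul formula survives:
$$
2\gamma(\sigma_*\nabla_\eta\xi)=-\zeta\{g(\xi,\eta)\}
=2\gamma(\Gamma(a,b))-p(a)\gamma(b)-p(b)\gamma(a)\,.
$$
As $\gamma$ is arbitrary, we have throughout the chart
\begin{equation}\label{eqn-3}
\sigma_*\nabla_\eta\xi=C(a,b):=\Gamma(a,b)-\tfrac12\{p(a)b+p(b)a\}\,.
\end{equation}
For any vector field $Z$, regard $\sigma_*Z$ as an $\mathbb{R}^n$-valued function
of $(x,p)$. The Leibniz rule gives
$\sigma_*\nabla_\eta Z=\eta(\sigma_*Z)+C(b,\sigma_*Z)$, and similarly for $\xi$.
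Since $\J(\xi)\eta=\nabla_\eta\nabla_\xi\xi-\nabla_\xi\nabla_\eta\xi$,
$$
\sigma_*\J(\xi)\eta=\eta\{C(a,a)\}-\xi\{C(a,b)\}+C(b,C(a,a))-C(a,C(a,b))\,.
$$
We evaluate at $Q$. There $\Gamma=0$, so $C(a,a)=-p(a)a$ and
$\eta\{\Gamma(a,a)\}-\xi\{\Gamma(a,b)\}=\JD(a)b$. Using $\xi(p)=\alpha$ and
$\eta(p)=\beta$, we find
\begin{align*}
\eta\{C(a,a)\}-\xi\{C(a,b)\}
 &=\JD(a)b+\tfrac12\alpha(a)\,b+\{\tfrac12\alpha(b)-\beta(a)\}\,a,\\
C(b,C(a,a))-C(a,C(a,b))
 &=-\tfrac12p(a)\,C(a,b)+\tfrac12p(b)\,C(a,a)\\
 &=\tfrac14p(a)^2\,b-\tfrac14p(a)p(b)\,a\,.
\end{align*}
The sum is the stated expression, because at $Q$
\begin{align*}
g(\xi,\xi)&=2\alpha(a)+p(a)^2,\\
g(\xi,\eta)+3\Omega(\xi,\eta)&=4\beta(a)-2\alpha(b)+p(a)p(b)\,.\qedhere
\end{align*}
\end{proof}

Now suppose that $\varepsilon:=g(\xi,\xi)\ne0$. Vertical vectors are null, so
$a\ne0$. Put
$$
\mathcal{U}:=\sigma_*^{-1}(\mathbb{R}a)=\mathbb{R}\xi\oplus\mathcal{Y},\qquad
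\mathcal{S}:=\mathcal{U}^\perp=\mathcal{Y}\cap\xi^\perp\subset\mathcal{U}\,.
$$

\begin{lemma}\label{lem-2.2}
The operator $\J(\xi)$ preserves $\mathcal{U}$ and $\mathcal{S}$. Furthermore:
\begin{enumerate}
\item On $T_QN/\mathcal{U}\cong T_PM/\mathbb{R}a$ it acts as
$\frac\varepsilon4\id+\JR(a)$.
\item On $\mathcal{S}\cong(T_QN/\mathcal{U})^*$ it acts as the transpose of that
operator.
\item On the plane $\mathcal{U}/\mathcal{S}$ it has eigenvalues $0$ and
$\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem-2.1},
$\sigma_*\J(\xi)\eta\equiv\JD(a)b+\frac\varepsilon4b$ modulo $\mathbb{R}a$. This
gives the invariance of $\mathcal{U}$ and Assertion (1). As $\J(\xi)$ is
self-adjoint, it also preserves $\mathcal{S}=\mathcal{U}^\perp$, and Assertion
(2) holds when $g$ is used to identify $\mathcal{U}^\perp$ with the dual of
$T_QN/\mathcal{U}$.

For Assertion (3), choose $\eta\in\mathcal{Y}$ with $g(\xi,\eta)=1$. The classes
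of $\xi$ and $\eta$ form a basis of $\mathcal{U}/\mathcal{S}$. We have
$\J(\xi)\xi=0$; write $\J(\xi)\eta\equiv u\xi+v\eta$ modulo $\mathcal{S}$. Here
$b=0$ and $\Omega(\xi,\eta)=\beta(a)=g(\xi,\eta)=1$. Lemma \ref{lem-2.1} thus
gives $\sigma_*\J(\xi)\eta=-a$, so $u=-1$. Then $v=\varepsilon$, since
\[
0=g(\eta,\J(\xi)\xi)=g(\J(\xi)\eta,\xi)=-\varepsilon+v\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-1.1} and \ref{thm-1.2}]
The characteristic polynomial of $\J(\xi)$ is the product of those of the three
operators in Lemma \ref{lem-2.2}. This is Theorem \ref{thm-1.2}. If $(M,D)$ is
affine Osserman at $P$, then $\JR(a)$ is a nilpotent endomorphism of a space of
dimension $n-1$, and the product equals
$$
t\,(t-\varepsilon)\,(t-\tfrac\varepsilon4)^{2n-2}\,.
$$
Setting $\varepsilon=\pm1$ proves Theorem \ref{thm-1.1} (1). This polynomial does
not depend on $Q$, which proves Theorem \ref{thm-1.1} (2).
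\end{proof}

\begin{remark}
Conversely, if $(N,g)$ is Osserman at a single point $Q$, then $(M,D)$ is affine
Osserman at $P=\sigma(Q)$. Indeed, let $0\ne a\in T_PM$ and let
$\mu\in\mathbb{C}$ be an eigenvalue of $\JR(a)$. By Equation (\ref{eqn-1}), each
vector $sa$ with $s\ne0$ lifts to a unit spacelike vector at $Q$. By Theorem
\ref{thm-1.2}, the numbers $\frac14+s^2\mu$ then all lie in one finite set.
Hence $\mu=0$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm-1.3}]
Let $\xi\in\pi$ satisfy $g(\xi,\xi)=1$. By Equation (\ref{eqn-2}), the vector
$\xi-\mathfrak{J}\xi$ has the form $(0,\nu)$, and
$\nu(a)=g(\xi-\mathfrak{J}\xi,\xi)=1$. Apply Lemma \ref{lem-2.1} to $\xi$ and to
$\mathfrak{J}\xi$ and subtract. The curvature of $D$ cancels, and Equation
(\ref{eqn-2}) gives
$$
\sigma_*\J(\pi)\eta=\tfrac12b+\tfrac12g(\xi-\mathfrak{J}\xi,\eta)\,a
=\tfrac12\{b+\nu(b)a\}=:Lb\,.
$$
So $\J(\pi)$ preserves $\mathcal{Y}$ and acts as $L$ on $T_QN/\mathcal{Y}$. By
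self-adjointness it acts as $L^t$ on $\mathcal{Y}=\mathcal{Y}^\perp$. Since
$La=a$ and $L=\frac12\id$ on $\ker\nu$, the characteristic polynomial is as
claimed. Moreover, $(\J(\pi)-\id)(\J(\pi)-\frac12\id)$ maps $T_QN$ into
$\mathcal{Y}$ and annihilates $\mathcal{Y}$. Its square is therefore zero, which
gives the bound on the Jordan blocks.
\end{proof}

\section{Examples}\label{sect-3}

The connections below generalize the three-dimensional example of
\cite{CGGV09}. They have enough symmetry that the required Jordan normal forms
follow from Lemma \ref{lem-2.2}.

\begin{proof}[Proof of Theorem \ref{thm-1.4}]
Let $e_0,\dots,e_r$ be the standard basis of $M=\mathbb{R}^{r+1}$, with dual
basis $e^0,\dots,e^r$. Let $K$ act on $H:=\Span\{e_1,\dots,e_r\}$ and set
$Ke_0=0$. We may assume that $K$ is in Jordan normal form, so that
$Ke_k\in\{0,e_{k+1}\}$ for $1\le k<r$ and $Ke_r=0$. Define $D$ at the point $x$
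by
$$
\Gamma(a,b):=a^0b^0\,Kx\,.
$$
Since $\Gamma$ takes values in $H$ and $\Gamma(\cdot,H)=0$, the curvature has no
terms quadratic in $\Gamma$. Thus
$$
\JD(a)b=(a^0)^2Kb-a^0b^0Ka\,.
$$
This operator has range in $H$ and restricts to $(a^0)^2K$ there, so it is
nilpotent. Hence $(M,D)$ is affine Osserman. Also $\JR(e_0)=K$.

An invertible diagonal map $\Phi=\operatorname{diag}(c_0,\dots,c_r)$ preserves
$D$ provided that $\Phi K=c_0^2K\Phi$. It then induces an isometry of $N$ which
fixes $Q:=(0,0)$ and acts on $T_QN$ by $\hat\Phi:=\Phi\oplus(\Phi^{-1})^t$. If
$\hat\Phi\xi=\xi$, then $\J(\xi)$ commutes with $\hat\Phi$ and so preserves its
eigenspaces. This applies to each of the pairs
$$
\begin{array}{ll}
\Phi_1:=\operatorname{diag}(2,1,4,\dots,4^{r-1}),\qquad
&\xi_1:=(e_1,\tfrac12e^1),\\[2pt]
\Phi_2:=\operatorname{diag}(1,2,2,\dots,2),&\xi_2:=(e_0,\tfrac12e^0)\,.
\end{array}
$$
Both vectors are unit spacelike by Equation (\ref{eqn-1}).

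The eigenspaces of $\hat\Phi_1$ are all lines, except for one plane which
contains $\xi_1$. In that plane $\J(\xi_1)$ preserves both $\mathbb{R}\xi_1$ and
the line orthogonal to it. This proves Assertion (1).

The eigenspaces of $\hat\Phi_2$ are
$$
\Span\{(e_0,0),(0,e^0)\},\qquad\Span\{(e_k,0)\}_{k\ge1},\qquad
\Span\{(0,e^k)\}_{k\ge1}\,.
$$
For $\xi=\xi_2$, the third space is $\mathcal{S}$, and the sum of the first and
third is $\mathcal{U}$. The restrictions of $\J(\xi_2)$ to these three spaces are
therefore conjugate to the operators it induces on $\mathcal{U}/\mathcal{S}$, on
$T_QN/\mathcal{U}$, and on $\mathcal{S}$. By Lemma \ref{lem-2.2}, these are
conjugate to $(0)\oplus(1)$, to $\frac14\id+K$, and to $\frac14\id+K^t$,
respectively. This proves Assertion (2).
\end{proof}

\end{document}
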